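\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\seg}[1]{\par\medskip\noindent\textbf{(#1)}\ }
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\smallskip}
\DeclareMathOperator{\Rf}{Ref}
\DeclareMathOperator{\relpos}{relpos}

\begin{document}

\title{A short proof of the specialization theorem for $F$-zips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ }
The $F$-zips of a fixed type are classified by the orbits of a reductive group $G$ on a variety $Z_{G,J}$. Wedhorn described the closures of these orbits by a twisted form of the Bruhat order.

We give a short proof of his theorem. Multiplying Bruhat cells turns a specialization of orbits into an equation $uw=y\delta(v)$ in the Weyl group, with $v\le u$. In a shortest such equation the subword property forces $v=u$, which is the required criterion. A similar argument decides the criterion without a search through the Weyl group.

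\section*{Introduction}

The de Rham cohomology of an abelian variety in characteristic $p$, and of many other smooth proper varieties, has two filtrations whose graded pieces are matched by the Cartier isomorphism. Moonen and Wedhorn \cite{MW} call such a structure an $F$-zip. Over an algebraically closed field they identify the isomorphism classes of a given type with the orbits of $G=\mathrm{GL}_n$ on a variety $Z_{G,J}$.

This variety makes sense for every connected reductive group $G$ over a finite field. Here $J$ is a set of simple reflections in the Weyl group $W$, generating a subgroup $W_J$. The orbits $Z^w_{G,J}$ are labelled by the set ${}^JW$ of elements $w$ that are shortest in $W_Jw$. Write $F$ for the Frobenius, $w_0$ and $w_{0,J}$ for the longest elements of $W$ and $W_J$, and put $x=w_0w_{0,J}$ and $\delta(u)=xF(u)x^{-1}$. Our subject is the main result of \cite{We}, proved again in (5.1) below.

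\begin{stm}{Theorem}
Let $w,w'\in{}^JW$. The orbit $Z^w_{G,J}$ lies in the closure of $Z^{w'}_{G,J}$ if and only if $u^{-1}w\delta(u)\le w'$ in the Bruhat order for some $u\in W_J$.
\end{stm}

For the symplectic group the theorem governs the Ekedahl--Oort strata $\mathcal A_g^w$ in the moduli space of principally polarized abelian varieties (\cite{We}, completed in \cite{VW}):

\begin{stm}{Corollary}
The stratum $\mathcal A_g^w$ lies in the closure of $\mathcal A_g^{w'}$ if and only if $u^{-1}w\,w_{0,J}uw_{0,J}\le w'$ for some $u\in W_J$.
\end{stm}

Several proofs of the theorem are known, and the difficult direction is ``only if''. Wedhorn uses the wonderful compactification, an induction that follows an arbitrary Bruhat cell through a chain of parabolic subgroups \cite[(2.6)]{We}, and a double induction in $W$ \cite[(4.7)]{We} adapted from He \cite{He1}. Pink, Wedhorn and Ziegler \cite[\S6]{PWZ}, who allow arbitrary isogenies in place of $F$, remove the compactification. They argue by induction on $\dim G$, passing to auxiliary data on Levi subgroups. He \cite[\S2]{He3} obtains a version of the theorem by induction on the length, using the theory of cyclic shifts and minimal length elements developed in \cite{He2}. Viehmann \cite{Vi} gives a proof by means of loop groups.

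We replace these reductions by one multiplication of Bruhat cells, followed by the three-line proof of Lemma (4.1). The statement of that lemma is known: see \cite[Proposition 3.8]{He1} and \cite[(4.7), (4.9)]{We}. Its proof and its direct application in (5.1) are our contribution. The nearest arguments we know are a minimal choice in \cite[(4.10)]{We}, made there to prove transitivity of the order, and a subword argument that serves the induction in \cite[\S6]{PWZ}. The preparatory steps are not new. Lemmas (1.4) and (2.4) go back to \cite[(1.8), (2.7)]{We} and \cite[Proposition 1.7]{He1}. The group $E$ and the passage from $Z_{G,J}$ to $G$ come from \cite{PWZ}, and completeness is used in (3.3) as in \cite[(5.2)]{We}. We prove all of these steps. Apart from textbook facts, the proof of the theorem quotes only the classification of \cite{MW}, which defines the orbits $Z^w_{G,J}$ and says nothing about their closures.

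Section 1 fixes notation. In Section 2 we recall the labelling of the orbits and compute it on certain Bruhat cells. Section 3 moves the problem to $G$, Section 4 contains the lemma on the Bruhat order, and Section 5 proves the theorem. Section 6 adds a fast test for the closure relation and deduces the corollary.

\section{Bruhat cells and parabolic subgroups}

\seg{1.1}
Varieties are reduced, are defined over $\overline{\mathbb F}_q$, and are identified with their sets of points. Let $G$ be a connected reductive group over $\mathbb F_q$ with Frobenius $F$. An $F$-stable maximal torus $T$ in an $F$-stable Borel subgroup $B$ determines the Weyl group $W$, the simple reflections $I$, the length $\ell$, the Bruhat order $\le$ and the positive roots $\Phi^+$. We choose representatives $\dot w\in N_G(T)$ and write ${}^gH=gHg^{-1}$.

The unipotent radical of a parabolic subgroup $P$ is $U_P$. To $J\subset I$ belong the parabolic subgroup $P_J\supset B$, its Levi subgroup $L_J\supset T$ with root system $\Phi_J$, and the projection $\pi_J\colon P_J\to L_J$. The conjugates of $P_J$ are said to have type $J$.

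\seg{1.2}
We use four standard facts (see \cite[Chapter 2]{BB} and \cite[Chapter 8]{Sp}).
\begin{itemize}
\item[(a)] If $t\le yz$ in $W$, then $t=y'z'$ with $y'\le y$ and $z'\le z$. This is the subword property: concatenating reduced words for $y$ and $z$ gives a word that contains a reduced word for $yz$, and hence one for $t$.
\item[(b)] Let $w\in{}^JW$. Then $w^{-1}\Phi_J^+\subset\Phi^+$, and $\ell(uw)=\ell(u)+\ell(w)$ for $u\in W_J$. By the subword property, $v\le u$ therefore implies $vw\le uw$.
\item[(c)] The cells $BwB$ partition $G$. One has $P_J=BW_JB$ and $\overline{BwB}=\bigcup_{y\le w}ByB$.
\item[(d)] The product $ByB\cdot BzB$ is contained in $\bigcup_{z'\le z}Byz'B$. It equals $ByzB$ if $\ell(yz)=\ell(y)+\ell(z)$.
\end{itemize}

\seg{1.3}
The relative position classifies pairs of parabolic subgroups of types $J$ and $K$ up to simultaneous conjugation. For $g\in BwB$, the element $\relpos(P_J,{}^gP_K)$ is the shortest one in $W_JwW_K$.

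The refinement of $P$ by $Q$ is the parabolic subgroup $\Rf_Q(P)=(P\cap Q)U_P\subset P$. If $T\subset Q$, the roots of $\Rf_Q(P_J)$ are those of $U_{P_J}$ together with the roots of $Q$ that lie in $\Phi_J$ (see \cite[\S2.8]{Ca}).

\begin{stm}{(1.4) Lemma}
Let $J,K\subset I$, $w\in{}^JW$ and $g\in BwB$. Then $R=\Rf_{{}^gP_K}(P_J)$ contains $B$. If $R=P_J$, then $W_J\subset wW_Kw^{-1}$.
\end{stm}

\begin{proof}
After conjugating by an element of $B$ we may take $g=\dot w$. Then $\beta\in\Phi_J$ is a root of $R$ exactly when $w^{-1}\beta$ is a root of $P_K$. By (1.2)(b) this holds for positive $\beta$, so $B\subset R$. If $R=P_J$, it holds for both $\beta$ and $-\beta$, so $w^{-1}\Phi_J\subset\Phi_K$.
\end{proof}

\section{The variety $Z_J$ and its orbits}

\seg{2.1}
As in \cite[(2.1)]{We}, fix $J\subset I$ with $F(J)=J$ (for other $J$ see (5.2)). Put $K=w_0Jw_0$ and $x=w_0w_{0,J}=w_{0,K}w_0$. Then $x\in{}^KW$ and $x\Phi_J^+=\Phi_K^+$, and ${}^{\dot x}F(P_J)$ is the parabolic subgroup opposite to $P_K$ with respect to $L_K$. Define homomorphisms
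\[
\delta\colon W_J\to W_K,\quad u\mapsto xF(u)x^{-1},
\qquad
\varphi\colon P_J\to L_K,\quad a\mapsto \dot xF(\pi_J(a))\dot x^{-1}.
\]
The first is an isomorphism taking $J$ to $K$, so it identifies the Bruhat orders. The second maps $B$ into $B$, and maps $\dot u$ to a representative of $\delta(u)$.

\seg{2.2}
A point of $Z_J=Z_{G,J}$ is a triple $(P,Q,[g])$. It consists of parabolic subgroups $P$ of type $J$ and $Q$ of type $K$, and a double coset $[g]=U_Q\,g\,F(U_P)$, subject to $\relpos(Q,{}^gF(P))=x$. The group $G\times G$ acts by
\[
(h,h')\cdot(P,Q,[g])=({}^{h'}P,{}^hQ,[hgF(h')^{-1}]),
\]
and $G$ acts through the diagonal. We use the base point $\zeta=(P_J,P_K,[\dot x])$ and the morphism
\[
f\colon G\to Z_J,\qquad f(g)=(g,1)\cdot\zeta=(P_J,{}^gP_K,[g\dot x]).
\]

\seg{2.3}
Given a point $(P,Q,[g])$, start from $(P_0,Q_0)=(P,Q)$ and put
\[
P_n=\Rf_{Q_{n-1}}(P_{n-1}),\qquad Q_n=\Rf_{{}^gF(P_n)}(Q_{n-1}).
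\]
Both sequences decrease and so become constant. Let $Z_J^w$ be the set of points for which $\relpos(P_n,Q_n)=w$ for large $n$. The classification of Moonen and Wedhorn \cite[Theorem 3 of the Introduction]{MW} reads:

\begin{stm}{Theorem}
The sets $Z_J^w$ with $w\in{}^JW$ are precisely the $G$-orbits in $Z_J$.
\end{stm}

\begin{stm}{(2.4) Lemma}
If $w\in{}^JW$, then $f(BwB)\subset Z_J^w$.
\end{stm}

\begin{proof}
Let $g\in BwB$, and write the sequence attached to $f(g)$ as $(P_n,{}^gQ'_n)$. Then $P_0=P_J$, $Q'_0=P_K$ and
\[
P_n=\Rf_{{}^gQ'_{n-1}}(P_{n-1}),\qquad Q'_n=\Rf_{{}^{\dot x}F(P_n)}(Q'_{n-1}).
\]
We have $w\in{}^{J'}W$ for all $J'\subset J$ and $x\in{}^{K'}W$ for all $K'\subset K$. So (1.4) shows, step by step, that all $P_n$ and $Q'_n$ contain $B$. Let $P_{J'}$ and $P_{K'}$ be their final values. A further refinement changes neither, so (1.4) also gives
\[
W_{J'}\subset wW_{K'}w^{-1},\qquad W_{K'}\subset xF(W_{J'})x^{-1}.
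\]
Comparing orders, we see that both inclusions are equalities. Hence $W_{J'}wW_{K'}=W_{J'}w$, and $\relpos(P_{J'},{}^gP_{K'})=w$.
\end{proof}

\section{Passage to the group}

\seg{3.1}
Let the group
\[
E=\{(a,b)\in P_J\times P_K\mid \varphi(a)=\pi_K(b)\}
\]
act on $G$ by $(a,b)\cdot g=agb^{-1}$.

\begin{stm}{(3.2) Lemma}
The action of $G\times G$ on $Z_J$ is transitive. For $C\subset G$, the point $(h,h')\cdot\zeta$ lies in $G\cdot f(C)$ if and only if $h'^{-1}h\in E\cdot C$.
\end{stm}

\begin{proof}
Take a point $(P,Q,[g])$. Using the second factor we arrange that $P=P_J$, and then, using the first, that $(Q,{}^gF(P_J))=(P_K,{}^{\dot x}F(P_J))$. Now $g=\dot xF(a)$ with $a\in P_J$, and $(1,a)$ moves the point to $\zeta$.

A pair $(b,a)$ fixes $\zeta$ if and only if $a\in P_J$, $b\in P_K$ and $b\in U_{P_K}\cdot{}^{\dot x}F(U_{P_J})\cdot\varphi(a)$. Since ${}^{\dot x}F(U_{P_J})$ meets $P_K$ trivially, this means $(a,b)\in E$. Consequently $f(g)=(a,a)\cdot f(c)$ if and only if $(a,g^{-1}ac)\in E$. So $f(g)\in G\cdot f(c)$ if and only if $g\in E\cdot c$. Finally, $(h,h')\cdot\zeta$ lies in the $G$-orbit of $f(h'^{-1}h)$.
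\end{proof}

\begin{stm}{(3.3) Proposition}
Let $w,w'\in{}^JW$. Then $Z_J^w\subset\overline{Z_J^{w'}}$ if and only if $a\dot wb^{-1}\in\overline{Bw'B}$ for some $(a,b)\in E$.
\end{stm}

\begin{proof}
Put $C=\overline{Bw'B}$, and let $E_B$ be the preimage of $B$ under the surjection $E\to P_J$. Then $E/E_B$ is complete, and $E_B$ stabilizes $C$ because $E_B\subset B\times B$. The set $E\cdot C$ is the projection to $G$ of the closed subset $\{(eE_B,g)\mid e^{-1}\cdot g\in C\}$ of $E/E_B\times G$, so it is closed.

By (3.2), the preimage of $G\cdot f(C)$ under the orbit map $G\times G\to Z_J$ of $\zeta$ is therefore closed. An orbit map onto a homogeneous variety is open \cite[5.3.2]{Sp}, so $G\cdot f(C)$ is closed. By (2.4) and the continuity of $f$, this set lies between $Z_J^{w'}$ and $\overline{Z_J^{w'}}$. Hence it equals $\overline{Z_J^{w'}}$. By (3.2) it contains $Z_J^w=G\cdot f(\dot w)$ if and only if $\dot w\in E\cdot C$.
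\end{proof}

\section{A lemma on the Bruhat order}

\begin{stm}{(4.1) Lemma}
Let $w\in{}^JW$ and $w'\in W$. If the system
\[
uw=y\,\delta(v),\qquad v\le u,\qquad y\le w'
\]
has a solution $(u,v,y)\in W_J\times W_J\times W$, then it has one with $v=u$.
\end{stm}

\begin{proof}
Take a solution with $\ell(u)$ minimal. By (1.2)(b) we have $vw\le uw=y\delta(v)$. So (1.2)(a) gives $vw=y'\delta(v')$ with $y'\le y$ and $v'\le v$. Thus $(v,v',y')$ is a solution too, and minimality forces $v=u$.
\end{proof}

\section{The closure relation}

\begin{stm}{(5.1) Theorem}
Let $w,w'\in{}^JW$. Then $Z_J^w\subset\overline{Z_J^{w'}}$ if and only if $u^{-1}w\delta(u)\le w'$ for some $u\in W_J$.
\end{stm}

\begin{proof}
Replacing $u$ by its inverse, we write the condition as $uw\delta(u)^{-1}\le w'$. If it holds, then $(\dot u,\varphi(\dot u))\in E$ moves $\dot w$ into $\overline{Bw'B}$, and (3.3) applies.

Conversely, assume that $Z_J^w\subset\overline{Z_J^{w'}}$. By (3.3) there are $(a,b)\in E$ and $y\le w'$ with $a\dot wb^{-1}\in ByB$. Let $u\in W_J$ be the element with $a\in BuB$. Then $b\in U_{P_K}\varphi(a)\subset B\delta(u)B$, and so
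\[
a\dot w\in (BuB\cdot BwB)\cap(ByB\cdot B\delta(u)B).
\]
By (1.2)(b) and (d), the first product is the single cell $BuwB$. By (1.2)(d), the second lies in the union of the cells $By\delta(v)B$ with $v\le u$. Hence $uw=y\delta(v)$ for some $v\le u$. By (4.1) there is such an equation with $v=u$, and it says that $uw\delta(u)^{-1}=y\le w'$.
\end{proof}

\seg{5.2} \textbf{Remarks.}
As observed in \cite[Corollary 6.3]{PWZ}, it follows that the condition in (5.1) is a partial order on ${}^JW$, because the closure relation between orbits is one.

The hypothesis $F(J)=J$ can be dropped. One writes $F(J)$ for $J$ in the definitions of $K$ and $x$, so that $x\Phi^+_{F(J)}=\Phi_K^+$. The proofs of (2.4) and (3.2) are unchanged. By \cite[Theorem 1.5]{PWZ}, the $\dot w$ with $w\in{}^JW$ represent the $E$-orbits in $G$, and with these two lemmas this gives the classification (2.3). The remaining proofs then apply as written.

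\section{Applications}

\seg{6.1}
Read literally, (5.1) asks for a search through $W_J$. The monotonicity behind (4.1) makes this unnecessary. For $s\in I$ let $D_s(z)$ be the shorter of $z$ and $sz$. The map $D_s$ preserves the Bruhat order, by the lifting property \cite[Proposition 2.2.7]{BB}. Fix $w,w'\in{}^JW$ and a reduced word $w'=s_1\cdots s_r$, and put $D=D_{s_r}\circ\dots\circ D_{s_1}$. Then $D$ preserves the order. Comparing with a subword of $s_1\cdots s_r$ one letter at a time shows that $D(z)$ is the least element of $\{y^{-1}z\mid y\le w'\}$ (compare \cite[Lemma 3.3]{He1}).

\begin{stm}{Proposition}
Put $u_0=1$ and $u_{n+1}=\delta^{-1}(D(u_nw))$, stopping if $D(u_nw)\notin W_K$. After at most $\ell(w_{0,J})+1$ evaluations of $D$, the sequence either stops or becomes constant. It becomes constant if and only if $Z_J^w\subset\overline{Z_J^{w'}}$.
\end{stm}

\begin{proof}
The map $u\mapsto D(uw)$ preserves the order on $W_J$ by (1.2)(b). Hence $1=u_0\le u_1\le\cdots$, which gives the bound. If $u_{n+1}=u_n$, then $\delta(u_n)=y^{-1}u_nw$ for some $y\le w'$, so $u_nw\delta(u_n)^{-1}\le w'$.

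Conversely, let $uw\delta(u)^{-1}\le w'$ with $u\in W_J$. Then $D(uw)\le\delta(u)$. If $u_n\le u$, it follows that $D(u_nw)\le\delta(u)$, so $u_{n+1}$ is defined and $u_{n+1}\le u$. Thus the sequence never stops. Now apply (5.1).
\end{proof}

\seg{6.2}
Finally let $G=\mathrm{GSp}_{2g}$ over $\mathbb F_p$, and let $P_J$ be the Siegel parabolic subgroup. The strata $\mathcal A_g^w$ are the fibres of the morphism $\mathcal A_g\to[G\backslash Z_J]$ given by the $F$-zip of the universal abelian scheme. By \cite[Theorem 1]{VW} this morphism is faithfully flat, hence open and surjective. So the strata and the orbits have the same closure relations. Here $F$ acts trivially on $W$ and $w_0$ is central, so that $\delta(u)=w_{0,J}uw_{0,J}$, and (5.1) gives the corollary in the introduction. The group $W_J$ has $g!$ elements, whereas (6.1) compares two strata with at most $\binom g2+1$ evaluations of $D$.

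\end{document}
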